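\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\title{Query Bounds for Envy-free Cake Cutting with Unequal Entitlements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many Robertson--Webb queries are needed to divide a cake without envy among $n$ agents with unequal entitlements.
For equal entitlements, polynomial protocols were found in 2026.
For integer entitlements with sum $W$, proportionality needs only $O(n\log W)$ queries.
We show that envy-freeness needs $\Omega(nW)$ queries for every $n\ge3$, even with randomization.
Hence no protocol is polynomial in the length of the entitlements.
We also give a randomized protocol for arbitrary real entitlements that makes $n^{O(1)}/\alpha$ queries in expectation, where $\alpha$ is the smallest relative entitlement.
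This is optimal up to a constant factor for every fixed $n\ge3$.
The protocol makes a small part of the cake envy-freeable with a margin, and pays the subsidy with the rest of the cake.
\end{abstract}

\section{Introduction}
A cake is to be divided among $n$ agents, and agent $i$ is entitled to a fraction $w_i$ of it.
A division is \emph{envy-free} if no agent thinks that another receives more per unit of entitlement than she does.
The valuations are private, and the cost of a protocol is the number of queries it asks in the model of Robertson and Webb~\cite{RWbook}.

For equal entitlements, this cost is now known to be polynomial.
Aziz and Mackenzie~\cite{AM} gave the first bounded protocol, and Ye and Bai~\cite{YB} gave a single-exponential one.
Polynomial randomized protocols followed~\cite{MS,FH}, and Aziz~\cite{Aziz} obtained a deterministic protocol with $O(n^6\log n)$ queries.
The best lower bound is $\Omega(n^2)$~\cite{Pro,FH}.

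Much less is known for unequal entitlements.
Suppose that they are proportional to positive integers with sum $W$.
Replacing each agent by the appropriate number of clones gives $O(W^6\log W)$ queries.
Cseh and Fleiner~\cite{CF} showed that the weaker goal of proportionality has deterministic complexity $\Theta(n\log W)$.
To our knowledge, no stronger lower bound in terms of $W$ was known for envy-freeness, so the gap was exponential even for three agents.
For irrational entitlements, a finite protocol exists~\cite{RW97}, but its cost depends on the valuations and has no uniform bound.

This leaves two questions.
Can envy-freeness be achieved with a number of queries polynomial in $n$ and $\log W$?
Can it be achieved for real entitlements at a cost that does not depend on the valuations?
We answer the first question negatively, and the second positively for randomized protocols.

\subsection*{Our Results}
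Let $\alpha=\min_iw_i$.
We give a protocol that always returns a complete and exactly envy-free allocation and makes $O(n^8\log n/\alpha+n^{10}\log^2n)$ queries in expectation (Theorem~\ref{thm:upper}).
The bound holds for all real entitlements.
It also holds for chores, where the case of equal entitlements improves the $O(n^{12}\log n)$ bound of Farhadi and Hajiaghayi~\cite{FH}.

We then show that, for every $n\ge3$, some integer entitlements require $\Omega(nW)=\Omega(n^2/\alpha)$ queries in expectation (Theorem~\ref{thm:lower}).
Moreover, $\Omega(n/\alpha)$ queries are required by \emph{every} entitlement vector in which no agent holds a majority.
Thus, for fixed $n\ge3$, each such vector has randomized query complexity $\Theta(1/\alpha)$.
Entitlements that are distinct but arbitrarily close to $1/n$ require $\Omega(n^3)$ queries.

Our bounds do not match in the degree of the polynomial in $n$.
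They concern queries only, and we make no claim about the computation between queries.

\subsection*{Related Work}
Our approach comes from fair division with subsidies, where an allocation is called \emph{envy-freeable} if payments can remove all envy~\cite{HS}.
Kawase, Makino, Sumita, Tamura, and Yokoo~\cite{KMSTY} bound the payments for indivisible items and equal entitlements.
They read subsidies as dual variables of an assignment problem, and use these variables to raise the diagonal of the valuation matrix until the identity assignment is optimal.
The subsidies are then bounded by the staircase $0,1,\dots,n-1$.

In their work, the raised diagonal is a device of the analysis, and the bundles are eventually permuted.
With unequal entitlements, it may be that no permutation is envy-freeable~\cite{KE}.
We therefore raise the diagonal with actual cake: each agent receives a number of small intervals that follows a staircase in the rank of her dual variable (Lemma~\ref{lem:key}).
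Our lower bound shows that such a staircase can be forced.
Klein Elmalem et al.~\cite{KE} found a related effect for identical indivisible items, where nearly equal entitlements force a quadratic subsidy.

Several other ingredients are known.
Combining a disagreement between agents with a nearly exact division is the basis of the finite protocols~\cite{RW97,Pik}.
Lemma~\ref{lem:tame} is a sample compression argument~\cite{FW}, applied to a planar version of barycentric spanners~\cite{AK}.
The lower bound hides narrow valuable intervals, as Edmonds and Pruhs~\cite{EP} do, and moves value inside unexplored intervals, as Procaccia~\cite{Pro} does.

\section{Preliminaries}
The agents are $[n]=\{1,\dots,n\}$, where $n\ge2$.
The \emph{entitlements} $w_1,\dots,w_n$ are positive reals with sum $1$, and $\alpha=\min_iw_i$.
The cake is $[0,1]$, and agent $i$ has a nonatomic probability measure $\mu_i$ on it.
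A \emph{piece} is a finite union of intervals, and we ignore finite sets of points.
The length of a piece $X$ is $\ell(X)$.

An \emph{allocation} is a partition $(B_1,\dots,B_n)$ of the whole cake into pieces.
It is \emph{envy-free} if
\[
 \frac{\mu_k(B_k)}{w_k}\ge\frac{\mu_k(B_i)}{w_i}\qquad(\forall i,k\in[n]).
\]
Multiplying by $w_i$ and summing over $i$ gives $\mu_k(B_k)\ge w_k$, which is called \emph{proportionality}.
For \emph{chores}, the measures are costs and the inequalities are reversed.

A query $\mathrm{Eval}_i(x,y)$ returns $\mu_i([x,y])$.
A query $\mathrm{Cut}_i(x,a)$, where $0\le a\le\mu_i([x,1])$, returns a point $y\ge x$ with $\mu_i([x,y])=a$.
A \emph{protocol} knows the entitlements, computes with exact reals, and may draw uniform random reals.
Whatever its random choices, any allocation that it outputs must be envy-free.
Deterministic protocols are a special case.

Whenever our protocol creates a point $x$, it asks $\mathrm{Eval}_i(0,x)$ for every $i$.
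Hence it knows all values of every piece whose endpoints have been created.
Given an ordering of the intervals of such a piece, one further Cut query marks a prefix of prescribed value for a given agent.
Each point therefore costs at most $n+1$ queries.

We use the following form of the Steinitz lemma.

\begin{lemma}[Grinberg and Sevast'yanov~\cite{GS}]\label{lem:steinitz}
In a real normed space of dimension $h$, any finite family of vectors of norm at most $1$ with sum zero can be ordered so that every partial sum has norm at most $h$.
\end{lemma}

\section{Bounding Queries for Arbitrary Entitlements}
The following lemma is the main tool of this section.
In it, $z^a_i$ should be read as the value of item $a$ to agent $i$, and $u_i$ as her utility per unit of entitlement once subsidies are paid.

\begin{lemma}\label{lem:key}
Let $\gamma\ge1/\alpha$, let $m\ge8n\gamma$ be an integer, and let $z^1,\dots,z^m\in\mathbb R^n$.
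There are a partition $(T_1,\dots,T_n)$ of $[m]$ and a vector $u\in\mathbb R^n$ such that $|T_i|\le2mw_i$ and
\begin{equation}\label{eq:key}
 \frac1{w_i}\sum_{a\in T_i}(z^a_i-z^a_k)\ \ge\ u_i-u_k+\gamma\min_{a\in[m]}|z^a_i-z^a_k|
 \qquad(\forall i,k\in[n]).
\end{equation}
\end{lemma}

Without its last term, \eqref{eq:key} says that the partition is envy-freeable.
The last term gives each pair of agents a margin proportional to their disagreement, however small that is.
We use this margin to absorb the errors that arise when the subsidy is paid in cake.
This yields the following theorem.

\begin{theorem}\label{thm:upper}
For arbitrary real entitlements, a randomized protocol finds an envy-free allocation with
$O(n^8\log n/\alpha+n^{10}\log^2n)$ queries in expectation on every valuation profile.
The same holds for chores.
\end{theorem}

Before the proofs, we note that Lemma~\ref{lem:key} needs a number of items of order $n\gamma$.

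\begin{example}
Let $w_i=1/n$ and $z^a=(1,2,\dots,n)$ for all $a$.
Adding \eqref{eq:key} for $(i,i+1)$ and $(i+1,i)$ gives $|T_{i+1}|-|T_i|\ge2\gamma/n$.
Hence $m\ge(n-1)\gamma$.
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For a permutation $r$ of $[n]$, define
\[
 c_i(r)=w_i\Bigl(m+4\gamma\bigl(r_i-\textstyle\sum_kw_kr_k\bigr)\Bigr).
\]
Let $\mathcal C$ be the convex hull of the vectors $c(r)$.
Every $c\in\mathcal C$ satisfies $\sum_ic_i=m$ and $|c_i/w_i-m|\le4\gamma(n-1)$.
In particular, $c_i>0$.
For $c\in\mathcal C$, consider the assignment problem
\[
 \max\Bigl\{\sum_{i,a}z^a_ix_{ia}\ \Bigm|\ \sum_ix_{ia}=1\ (\forall a),\ \ \sum_ax_{ia}=c_i\ (\forall i),\ \ x\ge0\Bigr\}.
\]
Its dual minimizes $\sum_ic_iq_i+\sum_a\max_i(z^a_i-q_i)$ over $q\in\mathbb R^n$.
Call $(i,a)$ \emph{tight} for $q$ if $z_i^a-q_i\ge z_k^a-q_k$ for all $k$.
By complementary slackness, an optimal $x$ is supported on the tight pairs of any optimal $q$.

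Let $L=\max_{a,i,k}|z^a_i-z^a_k|$.
As $c_i>0$, every agent is in a tight pair, so every optimal $q$ satisfies $q_i-q_k\le L$.
Adding a constant to all $q_i$ does not change the dual objective.
Thus the set $\mathcal Q(c)$ of optimal dual solutions in $[0,L]^n$ is nonempty and convex.
The map $\mathcal Q$ has a closed graph by continuity.

For $q\in[0,L]^n$, let $\mathcal C(q)$ be the convex hull of those $c(r)$ for which $q_i>q_k$ implies $r_i>r_k$.
This map also has a closed graph, because $\mathcal C(q')\subseteq\mathcal C(q)$ for all $q'$ near $q$.
Kakutani's fixed point theorem gives a pair $(c,q)$ with $c\in\mathcal C(q)$ and $q\in\mathcal Q(c)$.

By the integrality of bipartite flows, there is a partition $(T_i)$ that uses only tight pairs and has $\lfloor c_i\rfloor\le|T_i|\le\lceil c_i\rceil$.
Let $\rho_i=|T_i|/w_i$.
Then $|\rho_i-c_i/w_i|\le1/\alpha\le\gamma$, and hence $\gamma\le m/2\le\rho_i\le2m$.
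If $q_i>q_k$, then $c_i/w_i\ge c_k/w_k+4\gamma$, and so $\rho_i\ge\rho_k+2\gamma$.

Let $\varphi$ be a continuous function that is linear between any two consecutive distinct values $\theta<\theta'$ among $q_1,\dots,q_n$, with slope $\gamma+\max\{\rho_j\mid q_j\le\theta\}$.
This slope is at least $\rho_i+\gamma$ if $q_i\le\theta$, and at most $\rho_i-\gamma$ if $q_i\ge\theta'$.
Therefore $u_i=\varphi(q_i)$ satisfies
\begin{equation}\label{eq:stair}
 \rho_i(q_i-q_k)\ge u_i-u_k+\gamma|q_i-q_k|\qquad(\forall i,k\in[n]).
\end{equation}

Fix $i$ and $k$, and let $D=\min_a|z_i^a-z_k^a|$.
For $a\in T_i$, write $z^a_i-z^a_k=q_i-q_k+g_a$.
Tightness gives $g_a\ge0$, and the triangle inequality gives $g_a\ge D-|q_i-q_k|$.
The left side of \eqref{eq:key} is thus at least
\[
 \rho_i(q_i-q_k)+\rho_i\max\{0,D-|q_i-q_k|\}\ \ge\ u_i-u_k+\gamma D,
\]
by \eqref{eq:stair} and $\rho_i\ge\gamma$.
\end{proof}

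\subsection{Selecting the Items}
Let $H=\sum_{j=1}^n1/j$, and set
\[
 \Lambda=\lceil2n^2/\alpha+2n^4H\rceil,\quad \gamma=3\Lambda,\quad m=8n\gamma,\quad s=mn(n-1),\quad t=\lceil Cn\log n\rceil,\quad K=st,
\]
where $C$ is a sufficiently large absolute constant.
In particular, $\varepsilon=6/t$ is at most $1/8$.

Each agent marks a division of the cake into $K$ intervals of equal value to her.
Together, the marks divide the cake into \emph{cells}, each worth at most $1/K$ to everyone.
Next, for each agent $j$, we draw $K$ independent \emph{sample points} from $\mu_j$, by asking $\mathrm{Cut}_j(0,a)$ for uniform $a\in[0,1]$.
For a point $x$, let $I(x)$ be the part of its cell to the left of $x$.
The \emph{candidates} are the cells themselves and the intervals $I(x)$ for all sample points $x$.

We process the unordered pairs $\{i,k\}$ of distinct agents in a fixed order.
Writing $\pi(I)=(\mu_i(I),\mu_k(I))$, we repeat the following round $m$ times for each pair.
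\begin{enumerate}
\item Select a candidate $I'$ that maximizes $\|\pi(I')\|_1$. Remove its cell and all candidates in that cell.
\item Select a candidate $I''$ that maximizes $|\det(\pi(I'),\pi(I''))|$. Remove its cell and all candidates in that cell.
\end{enumerate}
Ties are broken lexicographically by endpoints.
In total, $s$ cells are removed.
Let $R$ be the union of the other cells.
Then $\mu_j(R)\ge1-s/K\ge1/2$.
The piece $R$ will serve as money, so we normalize the valuations as
\[
 v_j=\mu_j/\mu_j(R).
\]

From each round for $\{i,k\}$, take whichever of $I'$ and $I''$ has the larger value of $|v_i(\cdot)-v_k(\cdot)|$, preferring $I'$ in a tie.
These $m$ intervals form the \emph{pool} of $\{i,k\}$.
Let $D_{ik}$ be the minimum of $|v_i(I)-v_k(I)|$ over this pool.
Call an interval $I$ \emph{tame} if
\[
 |v_i(I)-v_k(I)|\le3D_{ik}\qquad\text{for all }i\ne k.
\]
Call a point $x\in R$ tame if $I(x)$ is tame, and let $U$ be the set of points of $R$ that are not tame.

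\begin{lemma}\label{lem:tame}
Every cell in $R$ is tame.
With probability at least $3/4$, we have $\mu_j(U)\le1/(16n)$ for all $j\in[n]$.
\end{lemma}
\begin{proof}
Let $I$ be a candidate that is never removed, and consider a round for $\{i,k\}$.
We claim that $\pi(I)=a\pi(I')+b\pi(I'')$ with $|a|\le2$ and $|b|\le1$.
If the determinant in step~2 is nonzero, then $|b|\le1$ by the choice of $I''$.
Then $|a|\le2$, because $\pi(I)$ and $\pi(I'')$ are no longer than $\pi(I')$.
If the determinant is zero, we can take $b=0$ and $|a|\le1$.
Since $v_i-v_k$ is a linear function of $\pi$, it follows that
\[
 |v_i(I)-v_k(I)|\le3\max\{|v_i(I')-v_k(I')|,\ |v_i(I'')-v_k(I'')|\}.
\]
This holds in every round, so $I$ is tame.
Hence all cells in $R$ are tame, and no sample point lies in $U$.

Now fix $j$, and condition on the sample points of the other agents.
For $J\subseteq[K]$ with $|J|=s$, let $U_J$ be the set that the construction would produce from the sample points of $j$ indexed by $J$, with her other sample points omitted.
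Deleting candidates that are never selected does not change the selection.
So $U=U_J$ for some $J$, and the remaining $K-s$ sample points of $j$ all miss $U_J$.
For a fixed $J$, these points are independent of $U_J$.
Therefore
\[
 \Pr\Bigl[\mu_j(U)>\frac1{16n}\Bigr]
 \le\binom Ks\Bigl(1-\frac1{16n}\Bigr)^{K-s}
 \le\Bigl(et\cdot e^{-(t-1)/(16n)}\Bigr)^s\le\frac1{4n}
\]
when $C$ is large enough.
A union bound over $j$ completes the proof.
\end{proof}

Let $d_{ik}$ be the shortest-path distance in the complete graph on $[n]$ with edge lengths $3D_{ik}$.
Then $d$ is a pseudometric and $d_{ik}\le3D_{ik}$.
Summing along a shortest path gives
\begin{equation}\label{eq:tame}
 |v_i(I)-v_k(I)|\le d_{ik}\qquad\text{for every tame interval }I.
\end{equation}
We now allocate the removed cells so that a small subsidy eliminates envy with a margin.

\begin{lemma}\label{lem:subsidy}
Without further queries, we can find a partition $(A_1,\dots,A_n)$ of $[0,1]\setminus R$ and subsidies $0\le p_i\le2\varepsilon w_i$ such that
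\begin{equation}\label{eq:margin}
 \frac{v_k(A_k)+p_k}{w_k}\ge\frac{v_k(A_i)+p_i}{w_i}+\Lambda d_{ik}\qquad(\forall i,k\in[n]).
\end{equation}
Moreover, $\Lambda d_{ik}\le\varepsilon$ for all $i,k\in[n]$.
\end{lemma}
\begin{proof}
In each removed cell, the part that lies in no pool is an interval, possibly empty.
These $s\ge m$ intervals form one more pool.
Apply Lemma~\ref{lem:key} to each pool separately, with the vectors $(v_1(I),\dots,v_n(I))$.
Let $A_i$ be the union of the intervals assigned to $i$, and let $u$ be the sum of the resulting vectors.
The margin in \eqref{eq:key} is nonnegative for every pool, and equals $\gamma D_{ik}\ge\Lambda d_{ik}$ for the pool of $\{i,k\}$.
Hence
\begin{equation}\label{eq:sum}
 \frac{v_i(A_i)-v_k(A_i)}{w_i}\ge u_i-u_k+\Lambda d_{ik}.
\end{equation}

The pools contain $3s/2$ intervals in total, so agent $i$ receives at most $3sw_i$ of them.
Each has $v_k$-value at most $2/K$.
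Thus $v_k(A_i)\le\varepsilon w_i$ for all $i$ and $k$, and the left side of \eqref{eq:sum} is at most $\varepsilon$.
Using both $(i,k)$ and $(k,i)$, we obtain $|u_i-u_k|+\Lambda d_{ik}\le\varepsilon$.
Shift $u$ by a constant so that all its entries lie in $[\varepsilon,2\varepsilon]$, and set $p_i=w_iu_i-v_i(A_i)$.
Then $0\le p_i\le2\varepsilon w_i$, and \eqref{eq:sum} becomes \eqref{eq:margin}.
\end{proof}

\subsection{Paying the Subsidy in Cake}
Two agents at a tiny distance have only a tiny margin, so they must be paid at almost the same rate.
We achieve this by paying the agents in a suitable order.

\begin{lemma}\label{lem:order}
The agents can be relabeled so that $d_{j,j+1}\le nd_{ik}$ whenever $i\le j<k$, and $\sum_{k\ge j}w_k\ge(n-j+1)/n$ for all $j$.
\end{lemma}
\begin{proof}
For each $\theta\ge0$, consider the connected components of the graph that joins agents at distance at most $\theta$.
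These components and the singletons form a laminar family, which we view as a tree with root $[n]$.
Order the children of each node by nondecreasing average entitlement, and label the leaves from left to right.

Every component is then an interval of labels.
For $\theta=d_{ik}$, the component containing $i$ and $k$ contains $j$ and $j+1$.
The triangle inequality gives the first claim.

For the second claim, we show by induction that every suffix of a node has average entitlement at least that of the node.
Replace each entitlement by the average in the child that contains it.
By induction, this does not increase the total of any suffix.
The new sequence is nondecreasing and has the same overall average, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:pay}
There is a procedure with $O(n^3)$ queries that either reports failure or returns a partition $(Y_1,\dots,Y_n)$ of $R$ with
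\begin{equation}\label{eq:pay}
 \left|\frac{v_k(Y_k)-p_k}{w_k}-\frac{v_k(Y_i)-p_i}{w_i}\right|\le\Lambda d_{ik}\qquad(\forall i,k\in[n]).
\end{equation}
If $\mu_j(U)\le1/(16n)$ for all $j$, it fails with probability at most $1/4$.
\end{lemma}
\begin{proof}
Consider the vectors $z\in\mathbb R^n$ with $z_i=z_k$ whenever $d_{ik}=0$, modulo the constant vectors.
This space has dimension at most $n-1$ and carries the norm $\max\{|z_i-z_k|/d_{ik}\mid d_{ik}>0\}$, where an empty maximum is $0$.
By \eqref{eq:tame}, the value vectors of the cells in $R$ lie in its unit ball.
Their sum is $(1,\dots,1)$, which is zero in this space.
Arrange the cells around a circle in the order given by Lemma~\ref{lem:steinitz}, keeping the orientation of each cell.

Let $F_i(x)$ be the $v_i$-value of the arc from the start of the first cell to $x$.
Since $v_i(R)=v_k(R)$, the function $F_i-F_k$ is well defined on the circle.
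If $x$ is tame or an endpoint of a cell, then $|F_i(x)-F_k(x)|\le(n-1)d_{ik}+d_{ik}$.
Consequently, a union $X$ of arcs whose boundary consists of at most $2n$ such points satisfies
\begin{equation}\label{eq:arcs}
 |v_i(X)-v_k(X)|\le2n^2d_{ik}.
\end{equation}

Relabel the agents by Lemma~\ref{lem:order}.
Let $\omega_j=\sum_{k\ge j}w_k$, $P_j=\sum_{k\ge j}p_k$, and $R_1=R$.
For $j=1,\dots,n$, define
\[
 e_j=\frac{v_j(R_j)-P_j}{\omega_j}.
\]
We give agent $j$ a piece $Y_j\subseteq R_j$ with
\begin{equation}\label{eq:target}
 v_j(Y_j)=p_j+w_je_j,
\end{equation}
and put $R_{j+1}=R_j\setminus Y_j$.
For $j=n$, we take $Y_n=R_n$.

For $j<n$, we will see that $e_j\ge1/2$, so the target in \eqref{eq:target} lies strictly between $0$ and $v_j(R_j)=P_j+\omega_je_j$.
Draw a point $x$ from $v_j$ conditioned on $R_j$.
Go around the circle from $x$ to a point $y$ at which the part of $R_j$ passed has the target value.
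Measured by $v_j$ on $R_j$, the point $y$ is a fixed rotation of $x$, so it has the same distribution as $x$.
Accept this part as $Y_j$ if both $x$ and $y$ are tame or endpoints of cells.
Otherwise, try again, and report failure after $2n$ attempts.
There are $O(n^2)$ attempts in total, each costing $O(n)$ queries.

The bound \eqref{eq:arcs} applies to every $R_j$ and $Y_j$ constructed in this way.
By \eqref{eq:target}, we have $v_j(R_{j+1})=P_{j+1}+\omega_{j+1}e_j$, and hence
\[
 e_{j+1}-e_j=\frac{v_{j+1}(R_{j+1})-v_j(R_{j+1})}{\omega_{j+1}}.
\]
For $i<k$, once $R_k$ has been constructed, Lemma~\ref{lem:order} and \eqref{eq:arcs} give
\begin{equation}\label{eq:rates}
 |e_k-e_i|\le\sum_{j=i}^{k-1}2n^2\cdot nd_{ik}\cdot\frac n{n-j}\le2n^4Hd_{ik}.
\end{equation}
This is at most $\Lambda d_{ik}\le\varepsilon$.
Since $e_1=1-P_1\ge1-2\varepsilon$, we obtain $e_k\ge1-3\varepsilon\ge1/2$.
So, by induction, every step is well defined.

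By \eqref{eq:target}, the left side of \eqref{eq:pay} equals
\[
 \Bigl|e_k-e_i+\frac{v_i(Y_i)-v_k(Y_i)}{w_i}\Bigr|\le\Bigl(2n^4H+\frac{2n^2}\alpha\Bigr)d_{ik}\le\Lambda d_{ik},
\]
where we used \eqref{eq:arcs} and \eqref{eq:rates}.

Finally, $\mu_j(R_j)\ge v_j(R_j)/2\ge\omega_j/4\ge1/(4n)$.
If $\mu_j(U)\le1/(16n)$, each of $x$ and $y$ lies in $U$ with probability at most $1/4$.
An attempt is then rejected with probability at most $1/2$, whatever happened before.
The procedure fails with probability at most $n4^{-n}\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Select the items, apply Lemmas~\ref{lem:subsidy} and~\ref{lem:pay}, and output $B_i=A_i\cup Y_i$.
If the procedure reports failure, discard everything and start again.
Combining \eqref{eq:margin} and \eqref{eq:pay} gives $v_k(B_k)/w_k\ge v_k(B_i)/w_i$, so the output is envy-free.

By Lemmas~\ref{lem:tame} and~\ref{lem:pay}, each run succeeds with probability at least $1/2$.
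A run creates $O(nK)$ points, and so its number of queries is
\[
 O(n^2K)=O(n^6\Lambda\log n)=O(n^8\log n/\alpha+n^{10}\log^2n).
\]

For chores, apply Lemma~\ref{lem:key} to the negated vectors in the proof of Lemma~\ref{lem:subsidy}, and negate $u$.
Then \eqref{eq:sum} becomes $(v_k(A_i)-v_i(A_i))/w_i\ge u_k-u_i+\Lambda d_{ik}$.
The bounds on $u$, $p$, and $d$ follow as before, and \eqref{eq:margin} becomes
\[
 \frac{v_k(A_k)+p_k}{w_k}+\Lambda d_{ik}\le\frac{v_k(A_i)+p_i}{w_i}.
\]
Since \eqref{eq:pay} is two-sided, the rest of the proof is unchanged.
\end{proof}

\section{Lower Bounds}
In this section, we show that the factor $1/\alpha$ in Theorem~\ref{thm:upper} cannot be reduced.
We say that entitlements \emph{require} $Q$ queries if every protocol for them makes at least $Q$ queries in expectation on some valuation profile.

\begin{theorem}\label{thm:lower}
Let $n\ge3$. The following statements hold with absolute implied constants.
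\begin{enumerate}
\item[(a)] All entitlements with $\max_iw_i\le1/2$ require $\Omega(n/\alpha)$ queries.
\item[(b)] For every even $W\ge4n^2$, some entitlements that are multiples of $1/W$ and have $\alpha=(n-2)/W$ require $\Omega(nW)=\Omega(n^2/\alpha)$ queries.
\item[(c)] All pairwise distinct entitlements in $[1/(2n),2/n]$ require $\Omega(n^3)$ queries.
\end{enumerate}
\end{theorem}

For two agents, envy-freeness is the same as proportionality, and $O(\log W)$ queries suffice~\cite{CF}.
The next example indicates why a third agent changes this.

\begin{example}
Hide $M$ evenly spaced lumps in the cake, each too narrow to be found and cut.
Let agent $j\in\{1,2,3\}$ value length, plus a tiny bonus proportional to $j$ for each lump.
Envy-freeness then forces the number of lumps per unit of entitlement to be nondecreasing in $j$.
Suppose that $w_1=w_3$ and $w_2=1/(2M)$.
If agent $2$ gets no lump, then neither does agent $1$.
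The piece of agent $1$ then covers almost half of the cake while avoiding every lump, so it consists of $\Omega(M)$ intervals.
If agent $2$ gets a lump, then agent $3$ needs at least $2Mw_3>M-1$ lumps, which is more than remain.
\end{example}

To make this precise, fix a labeling of the agents and a positive integer $M$, and define
\[
 \Delta=\min\Bigl\{\sum_{j=1}^n|N_j-Mw_j|\ \Bigm|\ N_1,\dots,N_n\in\{0,\dots,M\},\ \ \frac{N_1}{w_1}\le\dots\le\frac{N_n}{w_n}\Bigr\}.
\]

\begin{lemma}\label{lem:lower}
The entitlements require $n(\Delta-2)/4$ queries.
\end{lemma}
\begin{proof}
Assume that $\Delta>2$, and let $Q=\lceil n(\Delta-2)/2\rceil$.
We will choose a small $\eta>0$, and then a much smaller $\delta>0$.
Constants in $O(\delta)$ depend only on $w$ and $M$.

Draw $z$ uniformly from $[1/(3M),2/(3M)]$.
The \emph{lumps} are the intervals $[z+b/M,\ z+b/M+\delta]$ for $b=0,\dots,M-1$.
Let $\lambda$ be the uniform probability measure on their union, and set
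\[
 \mu_j=(1-j\delta)\ell+j\delta\lambda.
\]
Then $|\mu_j(X)-\ell(X)|\le n\delta$ for every piece $X$.
All measures in this proof have positive densities, so the answers to Cut queries are unique.

Fix the random choices of the protocol.
We show that, with probability at least $1/2$ over $z$, it makes at least $Q$ queries.
Averaging over the random choices then gives a value of $z$ with at least $Q/2$ expected queries.

\medskip\noindent\textbf{Step 1: the lumps are not found.}
For $b\in\{0,\dots,M\}$, call
\[
 (1-j\delta)(y-x)+\frac{j\delta b}M\qquad\text{and}\qquad x+\frac{a-j\delta b/M}{1-j\delta}
\]
\emph{regular} answers to $\mathrm{Eval}_j(x,y)$ and $\mathrm{Cut}_j(x,a)$, respectively.
Follow the protocol for up to $Q$ queries along all sequences of regular answers on which it is defined.
Let $S$ consist of $0$, $1$, the points specified in these queries, and all regular answers to the Cut queries among them.
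The set $S$ does not depend on $z$, and its size is bounded in terms of $M$ and $Q$ alone.
So we can choose $\eta$, independently of $\delta\le\eta$ and of the random choices, such that with probability at least $1/2$ every lump is at distance more than $\eta$ from $S$.
Assume that this event occurs.

We claim that the first $Q$ answers are regular, and argue by induction.
An Eval query has both endpoints in $S$, so its interval contains a whole number of lumps.
A Cut query starts in $S$, and its answer is within $O(\delta)<\eta$ of a regular answer.
Hence this answer also lies outside the lumps, and is itself regular.

Suppose now that the protocol outputs $(B_1,\dots,B_n)$ after asking $Q_k$ queries of each agent $k$, where $\sum_kQ_k<Q$.
Proportionality gives $\ell(B_j)\ge w_j-n\delta$ for all $j$, and hence $\ell(B_j)=w_j+O(\delta)$.
Fix an agent $k$.
The points in her queries and answers divide the cake into at most $2Q_k+1$ intervals, which we call \emph{blocks}.

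\medskip\noindent\textbf{Step 2: the output can be rounded to blocks.}
For $j\ne k$, let $C_j$ be the union of the blocks that meet $B_j$ in positive length.
In each of these blocks, move all but an arbitrarily small fraction of the mass of $\mu_k$ onto $B_j$.
This changes no answer and does not increase the value of $B_k$.
The output must remain envy-free, so in the limit $\mu_k(C_j)/w_j\le\mu_k(B_k)/w_k$.
Thus $\ell(C_j\setminus B_j)=O(\delta)$.

Assign each block to some $j\ne k$ whose piece it meets in positive length, or to $k$ if there is no such $j$.
The resulting partition $(B'_j)$ satisfies $\ell(B'_j\setminus B_j)=O(\delta)$ for all $j$, and hence $\ell(B'_j)=w_j+O(\delta)$.
Let $N_j$ be the number of lumps in $B'_j$.
The number of lumps in a block $J$ differs from $M\ell(J)$ by at most $1$.
Therefore
\begin{equation}\label{eq:blocks}
 \sum_j|N_j-Mw_j|\le2Q_k+1+O(\delta)\le2Q_k+2.
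\end{equation}

\medskip\noindent\textbf{Step 3: the lump counts are monotone.}
Consider a lump in $B'_j$.
Its $\eta$-neighborhood contains no point of any query or answer of any agent, so it lies in $B'_j$.
Since $\ell(B'_j\setminus B_j)<\eta$, this neighborhood meets $B_j$ in positive length.
Spread the mass of the lump uniformly over that intersection.
Doing so for every lump yields a measure $\lambda'$ with $\lambda'(B_j)=N_j/M$ for all $j$.

The profile $\mu'_j=(1-j\delta)\ell+j\delta\lambda'$ gives the same answers, so the output is envy-free for it.
For $i<j$, adding the two no-envy inequalities between $i$ and $j$ gives
\[
 \frac{(\mu'_j-\mu'_i)(B_i)}{w_i}\le\frac{(\mu'_j-\mu'_i)(B_j)}{w_j}.
\]
As $\mu'_j-\mu'_i=(j-i)\delta(\lambda'-\ell)$, we may divide by $(j-i)\delta$ and obtain $N_i/w_i\le N_j/w_j+O(\delta)$.
These ratios range over a finite set that does not depend on $\delta$.
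Hence $N_i/w_i\le N_j/w_j$ when $\delta$ is small enough.

By \eqref{eq:blocks}, we conclude that $2Q_k+2\ge\Delta$.
This holds for every $k$, so $\sum_kQ_k\ge Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each case, we choose $M$ and a labeling, and bound $\Delta$ from below.
Lemma~\ref{lem:lower} then gives the claim, unless our bound on $\Delta$ is less than $4$.
In that event, the claimed bound is $O(1)$, and at least one query is always needed.
Let $(N_j)$ attain the minimum in the definition of $\Delta$.

\medskip\noindent\textbf{(a)}
Let $M=\lfloor1/(2\alpha)\rfloor\ge1/(4\alpha)$, and pick an agent $i$ with $w_i=\alpha$.
Place the other agents one at a time before or after $i$, always on the currently lighter side.
The totals of the two sides differ by at most $1/2$ and sum to at least $2/3$, so each is at least $1/12$.
If $N_i=0$, then $N_j=0$ for all $j$ before $i$.
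Otherwise, $N_j\ge w_j/\alpha\ge2Mw_j$ for all $j$ after $i$.
Either way, $\Delta\ge M/12\ge1/(48\alpha)$.

\medskip\noindent\textbf{(b)}
Let $h=n-2$ and $M=W/2$.
Set $w_j=a_j/W$, where $(a_2,\dots,a_{n-1})=(h,h+1,\dots,2h-1)$.
These integers sum to at most $3W/8$.
Split the rest of $W$ as evenly as possible into integers $a_1,a_n\ge W/4$.

Suppose that $N_1/a_1>3/8$ and $N_n/a_n<5/8$.
Then $N_2>3h/8$, so $N_2\ge1$.
Since $a_2<\dots<a_{n-1}$, monotonicity forces $N_2<\dots<N_{n-1}$.
Thus
\[
 N_2+h-1\le N_{n-1}<5(2h-1)/8,
\]
that is, $N_2<(2h+3)/8$.
Together with $N_2>3h/8$, this gives $h\le2$, and then $N_2<1$, a contradiction.
So some $j\in\{1,n\}$ has $|N_j-a_j/2|\ge a_j/8$, and $\Delta\ge W/32$.

\medskip\noindent\textbf{(c)}
Label the agents so that $w_1<\dots<w_n$, and let $M=\lfloor n^2/5\rfloor$.
The positive terms of $(N_j)$ are strictly increasing.
Hence at most $5M/(2n)\le n/2$ agents satisfy $1\le N_j\le5M/(2n)$.
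Every other agent has $|N_j-Mw_j|\ge M/(2n)$, and so $\Delta\ge M/4$.
\end{proof}

Finally, we check that Theorem~\ref{thm:upper} needs randomization.
The following fact is in the spirit of the lower bound of Cseh and Fleiner~\cite{CF}, and we include a proof for completeness.

\begin{proposition}
If $w_1$ is irrational, no deterministic protocol achieves even proportionality with a bounded number of queries.
\end{proposition}
\begin{proof}
Call two real tuples $x$ and $y$ \emph{$B$-similar} if $c\cdot x$ and $c\cdot y$ have the same sign for every integer vector $c$ with $\|c\|_\infty\le B$.
If they are $2B^2$-similar, then the numbers $c\cdot x/b$, for $\|c\|_\infty\le B$ and $b\in[B]$, are ordered in the same way as the numbers $c\cdot y/b$.
So any real appended to one tuple can be matched by a real appended to the other, leaving them $B$-similar.

Suppose that $Q$ queries always suffice.
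Choose $B$ so large that $2Q$ such extensions preserve $1$-similarity.
Since $w_1$ is irrational, there is $\theta>w_1$ such that $(1,w_1)$ and $(1,\theta)$ are $B$-similar.

Let $\mu_1=\ell$, and let all other agents share a distribution function $F$, which we build adaptively with $F(0)=0$ and $F(1)=1$.
For each new point $x$ in a query or an answer, append $x$ to the first tuple and a matching value $F(x)$ to the second.
When a Cut query prescribes $F(x)$, choose a matching $x$ instead.
Similarity keeps $F$ strictly increasing.

These points divide the cake into intervals.
Let $X$ be the union of those that meet the output piece $B_1$ in positive length.
Then $\ell(X)\ge w_1$.
By $1$-similarity, the other agents value $X$ at least $\theta$.
Extend $F$ with positive density so that almost all of this value lies in $B_1$.
The other agents then value $B_1$ at more than $w_1$, so one of them receives less than her entitlement.
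\end{proof}

\end{document}
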